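# The Hanf number for amalgamation and the strength of co-wellpoweredness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We encode the existence of models in a μ-abstract elementary class as amalgamation in an ordinary, finitary class. It follows that the Hanf number for amalgamation of $L_{\omega_1,\omega}$-classes is at least the Hanf number of $L_{\omega_1,\omega_1}$. The previous lower bound was $\beth_{\omega_1}$. We prove that this Hanf number exists if there is a measurable cardinal, and that the new bound is its exact value in $L[U]$. This answers questions of Baldwin–Boney and Boney–Souldatos. We also prove that every accessible category is co-wellpowered if and only if there is a proper class of almost strongly compact cardinals.

## 1. Introduction

Boney, Grossberg, Lieberman, Rosický and Vasey [BGLRV] generalized abstract elementary classes (AECs) to *μ-AECs*, for μ regular. Symbols may have any arity below μ, and the union axioms are required only for μ-directed systems. The Löwenheim–Skolem number is the least $\chi=\chi^{<\mu}$, at least μ and at least the size of the vocabulary, such that every subset $X$ of a member lies in a strong substructure of size at most $|X|^{<\mu}+\chi$.

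They showed that μ-AECs are presented by infinitary Skolem functions, and that they are, up to equivalence, the accessible categories whose morphisms are monomorphisms. We apply these ideas to two problems that [BGLRV] does not consider. Our examples are *universal classes*: classes of finitary structures axiomatized by universal sentences of $L_{\infty,\omega}$, ordered by substructure.

### Amalgamation

An AEC has *AP in λ* if every triple $M_0\le M_1,M_2$ of members of size λ has an amalgam. Let $\mathfrak g(\chi)$ be the least cardinal $g\ge\chi$ such that every AEC with $\mathrm{LS}\le\chi$ that has AP in $g$ has AP in all larger cardinals. Grossberg conjectured that this *Hanf number for amalgamation* exists [Gr, Conjecture 9.3].

Define $\mathfrak g$ in the same way for *$L_{\omega_1,\omega}$-classes*. Such a class consists of the models of one sentence, ordered by elementarity for a countable fragment containing it.

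The best previous results were the following.

* **Lower bound.** Kolesnikov and Lambie-Hanson [KL], improving Baldwin, Kolesnikov and Shelah [BKS], obtained $\beth_{\chi^+}$. They proved that it is exact for their coloring classes.
* **Upper bound.** Baldwin and Boney [BB] proved that if $\kappa>\mathrm{LS}(K)$ is strongly compact, then AP on an interval $[\lambda,\kappa)$ implies AP everywhere above λ. Lieberman and Rosický [LR] obtained versions from weaker forms of strong compactness.

Baldwin and Boney asked whether this gap can be closed, whether smaller large cardinals suffice for upper bounds, and whether small large cardinals can be coded into AECs to produce intermediate Hanf numbers. Boney and Souldatos [BS, §1] left open whether AP in one cardinal $\ge\kappa$ implies AP in all cardinals $\ge\kappa$, when κ is the first measurable or the first strongly compact cardinal.

Our main result is a transfer theorem, proved in ZFC.

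**Theorem 1.** *Let χ be infinite. Let $\mathcal C$ be a μ-AEC with $\mathrm{LS}(\mathcal C)\le\chi$, or the class of models of a sentence of $L_{\chi^+,\chi^+}$. There is a universal class $K$, in a vocabulary of size χ, with joint embedding and no maximal models, such that for all $\lambda\ge\chi$ and all infinite θ:*

1. *If $\mathcal C$ has a member of size $\ge\lambda$, then $K$ has disjoint AP in λ.*
2. *If $\mathcal C$ has no member of size $\ge\theta$ and $\lambda\ge\theta^\chi$, then $K$ fails AP in λ.*

*The same holds for a class $K^*$ consisting of the models of a complete first-order theory that omit a set of types, ordered by elementary substructure. If $\mathcal C$ is defined by a sentence of $L_{\omega_1,\omega_1}$ and $\chi=\omega$, then $K$ is defined by a universal sentence of $L_{\omega_1,\omega}$ and $K^*$ is an $L_{\omega_1,\omega}$-class.*

Let $\mathfrak h$ be the Hanf number of $L_{\omega_1,\omega_1}$: the least cardinal such that every sentence with a model at least that large has arbitrarily large models. Define $\mathfrak h(\chi,\mu)$ likewise for μ-AECs with $\mathrm{LS}\le\chi$.

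**Corollary 2.**

1. *$\mathfrak g\ge\mathfrak h$ and $\mathfrak g(\chi)\ge\mathfrak h(\chi,\mu)$, whenever the left sides exist.*
2. *Let δ be the least $\beth$-fixed point above χ. Some AEC with $\mathrm{LS}=\chi$ has AP throughout $[\chi,\delta]$ and fails AP in every $\lambda\ge2^\delta$. For $\chi=\omega$ it is an $L_{\omega_1,\omega}$-class. So the Hanf number for amalgamation is neither $\beth_{\chi^+}$ nor $\beth_{(2^\chi)^+}$.*
3. *For each countable limit ordinal α, some $L_{\omega_1,\omega}$-class has AP in exactly the infinite cardinals below the Erdős cardinal $\kappa(\alpha)$. It has AP everywhere if $\kappa(\alpha)$ does not exist.*

**Theorem 3.** *Let $\kappa>\chi$ be measurable, and let $K$ be an AEC with $\mathrm{LS}(K)\le\chi$.*

1. *If $K$ fails AP in some $\theta\ge\kappa$, it fails AP in all larger cardinals. Hence $\mathfrak g(\chi)$ and $\mathfrak g$ exist.*
2. *If κ is strongly compact and $K$ has AP in one cardinal $\ge\kappa$, it has AP in all cardinals $\ge\kappa$.*
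3. *If κ is strong, then $\mathfrak g(\chi)<\kappa$.*

**Theorem 4.** *Suppose $V=L[U]$, where $U$ is a normal measure on κ. Then $\mathfrak g=\mathfrak h>\kappa$. Moreover $\mathfrak g(\chi)=\mathfrak h(\chi,\aleph_1)$ for every infinite $\chi=\chi^{\aleph_0}<\kappa$.*

Thus the lower bound is sharp, and Grossberg's conjecture follows from a proper class of measurable cardinals. The Boney–Souldatos implication is true at the first strongly compact cardinal. At the first measurable it is independent, relative to large cardinals: it fails in $L[U]$, and it holds in Magidor's model [Ma] where the first measurable is strongly compact.

We do not decide whether $\mathfrak g(\chi)$ exists when there is no measurable above χ.

### Co-wellpoweredness

A category is *co-wellpowered* if each object is the domain of only a set of epimorphisms, up to isomorphism. Makkai and Paré [MP] proved in 1989 that all accessible categories are co-wellpowered if there is a proper class of strongly compact cardinals. Conversely, this conclusion implies a proper class of measurable cardinals [AR, A.19]. We determine its exact strength.

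For uncountable $\delta\le\kappa$, call κ *δ-strongly compact* if every κ-complete filter extends to a δ-complete ultrafilter. An uncountable limit cardinal κ is *almost strongly compact* if this holds for all uncountable $\delta<\kappa$.

**Theorem 5.** *The following are equivalent.*

1. *Every accessible category is co-wellpowered.*
2. *Every universal class, with embeddings as morphisms, is co-wellpowered.*
3. *There is a proper class of almost strongly compact cardinals.*

*Moreover, for each infinite χ there is one universal class, in a vocabulary of size χ, that is co-wellpowered if and only if a $\chi^+$-strongly compact cardinal exists.*

By Boney and Unger [BU, Corollary 4.14], the three conditions are therefore also equivalent to the tameness of all AECs.

## 2. Presentations by infinitary algebras

A *χ-presentation* consists of:

* function symbols $F_j$ $(j\in J)$ of arities $\alpha_j\le\chi$, where $|J|\le\chi$;
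* a set $\mathcal T$ of at most χ terms, closed under subterms and containing infinitely many variables;
* a set $\mathcal B$ of binary relations on $\mathcal T$.

The *pattern* of an assignment of the variables in an algebra is the relation "$t$ and $u$ have the same value" on $\mathcal T$. A *model* of the presentation is a nonempty algebra all of whose patterns belong to $\mathcal B$. The presentation is *Borel* if $\chi=\omega$ and $\mathcal B$ is a Borel subset of $2^{\mathcal T\times\mathcal T}$.

The next lemma is a form of the presentation theorem of [BGLRV]. The use of a cofinal family in its proof follows the correction in [LRV].

**Lemma 6.** *For $\mathcal C$ as in Theorem 1, there is a χ-presentation whose models have the same infinite cardinalities as the members of $\mathcal C$. For a sentence of $L_{\omega_1,\omega_1}$ it can be taken Borel.*

*Proof.* In an infinite structure, a relation $R(\bar x)$ can be written as $F_R(\bar x)=F'_R(\bar x)$ for two new functions. We treat all relations in this way.

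*Sentences.* Push negations to the atomic formulas, rename bound variables apart, and replace existential quantifiers by Skolem terms. By the axiom of choice, the universal quantifiers can then be moved to the front. The result is $\forall\bar v\,\psi$, where ψ is built from at most χ equations by negations, and by conjunctions and disjunctions of length at most χ. Let $\mathcal T$ consist of the subterms occurring in ψ and countably many extra variables. Let $\mathcal B$ be the set of relations that make ψ true. It is Borel when $\chi=\omega$.

*μ-AECs.* We may assume $\chi=\mathrm{LS}(\mathcal C)$. Let $M\in\mathcal C$ be infinite. Like every partial order, $([M]^{<\mu},\subseteq)$ has a well-founded cofinal subset $I$. By recursion on $s\in I$, choose $M_s\le M$ of size at most χ that contains $s$ and every $M_r$ with $r\in I$, $r\subsetneq s$. This is possible because $2^{|s|}\le\chi=\chi^{<\mu}$. By coherence, $r\subseteq s$ implies $M_r\le M_s$.

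For each nonempty tuple $\bar a$ of length $\alpha<\mu$, choose $s(\bar a)\in I$ containing its entries. Expand $M$ to $M^+$ by functions $F_{\alpha,i}$ $(i<\chi)$ whose values at $\bar a$ enumerate $M_{s(\bar a)}$.

A nonempty subalgebra $X$ of $M^+$ is the union of the $M_{s(\bar a)}$ with $\bar a$ from $X$. This family is μ-directed. Indeed, the union of fewer than μ of the sets $s(\bar a)$ is enumerated by one tuple $\bar b$ from $X$, and is then contained in $s(\bar b)$. Hence the reduct of $X$ is a strong substructure of $M$.

Let $\mathcal T$ be the set of all terms in μ variables; it has size at most χ. Let $\mathcal B$ be the set of patterns occurring in the algebras $M^+$. Each $M^+$ is then a model.

Conversely, let $A$ be a model. Every subalgebra of $A$ generated by a nonempty set of size less than μ is isomorphic to a subalgebra of some $M^+$. So its reduct is in $\mathcal C$, and inclusions between such subalgebras are strong by coherence. The reduct of $A$ is their μ-directed union, and so lies in $\mathcal C$. ∎

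## 3. Proof of Theorem 1

A *unary problem* consists of:

* a vocabulary υ of at most χ unary functions and unary predicates;
* a set $\mathcal W$ of at most χ further finitary relation symbols;
* a set Γ of quantifier-free types in one variable, in the vocabulary $\upsilon\cup\mathcal W$.

A *solution* of a υ-structure is an expansion to $\upsilon\cup\mathcal W$ that omits Γ.

We first turn a presentation into a unary problem, and then turn solvability into amalgamation. As in [BS], an element codes a sequence through unary functions. The point is that every υ-structure is allowed, and constraints apply only to the sequences that happen to be coded.

**Lemma 7.** *For each χ-presentation there is a unary problem with the following properties.*

1. *A υ-structure $S$ is solvable if the presentation has a model of size $\ge|S|$.*
2. *For each infinite θ there is a υ-structure $S_\theta$ of size $\le\theta^\chi$ that is solvable only if the presentation has a model of size $\ge\theta$.*

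*If the presentation is Borel, Γ can be taken countable.*

*Proof.* Let υ have functions $p_i$ $(i<\chi)$ and $q_t$ $(t\in\mathcal T)$, and predicates $P$ and $P_j$ $(j\in J)$. Call an element $x$:

* a *generator* if $P(x)$ holds;
* a *$j$-node* if $P_j$ is the only one of these predicates that holds of $x$;
* a *test* if, for every term $t=F_j(t_i)_{i<\alpha_j}$ in $\mathcal T$, the element $q_tx$ is a $j$-node and $p_iq_tx=q_{t_i}x$ for all $i<\alpha_j$.

Let $\mathcal W$ consist of a unary symbol $D$ ("has a value") and a binary symbol $E$ ("has the same value"). Consider the following universal conditions.

* **(S1)** Every generator is in $D$. A $j$-node $x$ is in $D$ if $p_ix\in D$ for all $i<\alpha_j$.
* **(S2)** $E$ is an equivalence relation, and distinct generators are inequivalent.
* **(S3)** Two $j$-nodes $x,y$ are equivalent if, for all $i<\alpha_j$, the elements $p_ix$ and $p_iy$ lie in $D$ and are equivalent.
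* **(S4)** If $x$ is a test and all $q_tx$ lie in $D$, then $\{(t,u):q_tx\mathrel E q_ux\}\in\mathcal B$.

The quantifier-free type of an element $z$ determines the substructure $\langle z\rangle$ that it generates. Let Γ be the set of types for which $\langle z\rangle$ violates one of (S1)–(S4).

(1) Let $A$ be a model with $|A|\ge|S|$. Let $D$ be the least subset of $S$ satisfying (S1). Each of its elements is either a generator, or a $j$-node $x$ for a unique $j$ such that all $p_ix$ $(i<\alpha_j)$ enter $D$ at earlier stages. So we can define $v:D\to A$ by recursion, injectively on generators, and on $j$-nodes by
$$v(x)=F_j^A\big(v(p_ix)\big)_{i<\alpha_j}.$$
Put $x\mathrel Ey$ if $x=y$, or if $x,y\in D$ and $v(x)=v(y)$. Then (S1)–(S3) hold.

Let $x$ be as in (S4), and assign to each variable $w\in\mathcal T$ the value $v(q_wx)$. By induction on terms, each $t\in\mathcal T$ has value $v(q_tx)$. The relation in (S4) is thus a pattern of $A$, and so lies in $\mathcal B$. The four conditions hold in $S$, hence in every $\langle z\rangle$.

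(2) Let $Z$ be the algebra of all terms over θ generators. A term is a labelled subtree of $\chi^{<\omega}$, so $|Z|\le\theta^\chi$. Put $S_\theta=Z\sqcup Z^{\mathcal T}$.

On $Z$, let $P$ mark the generators, let $P_j$ mark the terms with outermost symbol $F_j$, and let the $p_i$ give the immediate subterms. On $Z^{\mathcal T}$, let $q_t$ be the $t$-th coordinate and let no predicate hold. In all remaining cases the functions fix their argument.

Suppose $(D,E)$ is a solution. Any three elements of $Z$ lie in a single $\langle z\rangle$, so (S1)–(S3) hold throughout $Z$. By (S1) and induction, $Z\subseteq D$. By (S2) and (S3), $E$ is a congruence on $Z$ whose quotient has size at least θ.

Given an assignment in $Z/E$, lift it to $Z$, and let $x\in Z^{\mathcal T}$ list the resulting values of the terms. Then $x$ is a test, and (S4) says that the pattern of the assignment lies in $\mathcal B$. So $Z/E$ is a model.

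*The Borel case.* Here "$\langle z\rangle$ satisfies (S1)–(S4)" is a quantifier-free formula $\rho(z)$ of $L_{\omega_1,\omega}$. Write it using negations and conjunctions, and add to $\mathcal W$ a unary predicate $W_\xi$ for each subformula ξ. Require the following at every $z$:

* $W_\xi\leftrightarrow\xi$ for atomic ξ;
* $W_{\neg\xi}\leftrightarrow\neg W_\xi$ and $W_{\bigwedge_n\xi_n}\leftrightarrow\bigwedge_nW_{\xi_n}$;
* $W_\rho$.

These requirements amount to omitting countably many quantifier-free types, and the solvable structures are unchanged. ∎

**Lemma 8.** *For each unary problem there are classes $K$ and $K^*$ of the forms in Theorem 1, with joint embedding and no maximal models, such that for $\lambda\ge\chi$:*

1. *If all υ-structures of size $\le\lambda$ are solvable, both classes have disjoint AP in λ.*
2. *Otherwise both fail AP in λ.*

*If $\chi=\omega$ and Γ is countable, then $K$ is defined by a universal sentence of $L_{\omega_1,\omega}$ and $K^*$ is an $L_{\omega_1,\omega}$-class.*

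*Proof.* Let τ consist of υ, a unary predicate $A$, binary relations $Q_n$ $(n<\omega)$, and an $(m+2)$-ary relation $W^*$ for each $m$-ary $W\in\mathcal W$. In a τ-structure $M$, call a pair $(a,x)$ *active* if $Q_n(a,x)$ holds for all $n$. For $a,b\in M$, let $M_{ab}$ be the expansion of $M{\restriction}\upsilon$ that interprets each $W$ as $W^*(a,b,\cdot)$.

Let $K$ be the class of τ-structures satisfying:

> (∗) If $A(a)$ and $\neg A(b)$, and both $(a,x)$ and $(b,x)$ are active, then $x$ realizes no type from Γ in $M_{ab}$.

This omits one quantifier-free type in $(a,b,x)$ for each member of Γ. So $K$ is a universal class.

By a theorem of Winkler (see [Je, §3]), the existentially closed τ-structures are the models of a first-order theory $T$ with quantifier elimination. It is complete, since τ has no nullary symbols. Put $K^*=K\cap\mathrm{Mod}(T)$. All embeddings between members of $K^*$ are elementary.

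In the countable case, $K^*$ is defined by $T$ and countably many sentences $\forall a,b,x\bigvee_n\psi_n$, with each $\psi_n$ first-order. Every infinitary subformula of these sentences is true of all tuples in all members of $K^*$. So elementarity for the fragment they generate is first-order elementarity, and $K^*$ is an $L_{\omega_1,\omega}$-class.

*Claim. Every $M\in K$ has an extension in $K^*$ of size at most $|M|+\chi$ with the same active pairs.*

Suppose an existential formula over $M$ holds in some extension. Choose a $Q_n$ that does not occur in the formula, and delete from it every pair not contained in $M$. The formula still holds, and there are now no new active pairs. Iterating in the usual way gives an existentially closed extension of the required size with no new active pairs. Any violation of (∗) in it would lie in $M$. This proves the claim.

(1) Let $M_0\subseteq M_1,M_2$ be members of $K$ of size λ, with $M_1\cap M_2=M_0$. Fix a solution of $M_0{\restriction}\upsilon$. Since all functions are unary, the union of $M_1$ and $M_2$ is a τ-structure. Obtain $N$ from it by one addition: whenever one of $a,b$ lies in $M_1\setminus M_0$ and the other in $M_2\setminus M_0$, let each $W^*(a,b,\cdot)$ be the relation on $M_0$ given by the fixed solution. Both $M_1$ and $M_2$ are substructures of $N$.

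To check (∗), suppose $(a,x)$ and $(b,x)$ are active in $N$. Each of these pairs lies within $M_1$ or within $M_2$.

* If $a,b,x$ all lie in one $M_\ell$, then so does $\langle x\rangle$, and (∗) is inherited from $M_\ell$.
* Otherwise $x\in M_0$, while $a$ and $b$ lie outside $M_0$ on opposite sides. Then $\langle x\rangle\subseteq M_0$, and (∗) holds because we used a solution.

So $N\in K$ is a disjoint amalgam. By the claim it extends to a member of $K^*$. Disjoint unions satisfy (∗) with no solvability assumption, so both classes also have joint embedding and no maximal models.

(2) Let $S$ be unsolvable, of size at most λ. Enlarge it to a τ-structure of size λ with all $Q_n$ empty. By the claim, extend this to $M_0\in K^*$ of size λ with no active pairs.

Adjoin to $M_0$ a point $a$, fixed by all functions, such that $A(a)$ holds and the active pairs are exactly the $(a,x)$ with $x\in S$. Condition (∗) holds vacuously. Extend the result to $M_1\in K^*$ of size λ. Build $M_2$ in the same way from a point $b$ with $\neg A(b)$.

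If $N\in K$ were an amalgam over $M_0$, then by (∗) the restriction of $N_{ab}$ to $S$ would be a solution. So this triple has no amalgam in $K$ or in $K^*$. ∎

Theorem 1 follows by applying Lemmas 6, 7 and 8 in turn.

## 4. Proof of Corollary 2

(1) Let $g<\mathfrak h$ be infinite. Some sentence of $L_{\omega_1,\omega_1}$ has a model of size at least $g$ but does not have arbitrarily large models. Theorem 1 gives an $L_{\omega_1,\omega}$-class that has AP in every infinite $\lambda\le g$ and fails AP in all large cardinals. Hence $\mathfrak g>g$. The argument for $\mathfrak g(\chi)$ is the same.

(2) A sentence of $L_{\chi^+,\omega_1}$ can say the following.

* The universe is partitioned into well-ordered sets $A_n$ $(n<\omega)$.
* $A_0$ consists of χ distinct named elements.
* $A_{n+1}$ carries an extensional relation $\varepsilon_n$ and a map $r_n:A_{n+1}\to A_n$ such that $x\mathrel{\varepsilon_n}y$ implies $r_n(x)<r_n(y)$.

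If $A_n$ has order type β, the Mostowski collapse embeds $A_{n+1}$ in $V_\beta$. By induction every $A_n$ has size less than δ, so every model has size at most δ.

Conversely, put $\beta_0=\chi+\chi$ and $\beta_{n+1}=|V_{\beta_n}|$. Order $A_n$ in type $\beta_n$, and let $A_{n+1}$ be a copy of $V_{\beta_n}$. This model has size $\sup_n\beta_n=\delta$. Apply Theorem 1 with $\theta=\delta^+$, noting that $(\delta^+)^\chi\le2^\delta$.

(3) Recall that $\kappa(\alpha)$ is the least κ with $\kappa\to(\alpha)^{<\omega}_2$, and that it is inaccessible if it exists [Ka, §7]. A sentence of $L_{\omega_1,\omega_1}$ describes a well-order with a 2-coloring of its finite subsets that has no homogeneous set of type α. It has a model of infinite size λ exactly when $\lambda\not\to(\alpha)^{<\omega}_2$. Apply Theorem 1, noting that $\kappa(\alpha)^{\aleph_0}=\kappa(\alpha)$. ∎

## 5. Proof of Theorem 3

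We use Łoś's theorem for AECs [Bo, Theorem 4.3]. If $\kappa>\mathrm{LS}(K)$ is measurable, then $K$ and its strong embeddings are closed under κ-complete ultraproducts, and diagonal maps into such ultrapowers are strong.

We also use the standard coding of AECs by sets. An AEC with $\mathrm{LS}\le\chi$ is recovered by directed unions from its members of size at most χ and the strong inclusions between them. Up to renaming symbols, it is therefore coded by a set $k\subseteq\mathcal P(\chi)$. If a triple of size λ has an amalgam, it has one of size λ. So there is a formula $\mathrm{AP}(v)$ of set theory such that, for $\lambda\ge2^\chi$,
$$K\text{ has AP in }\lambda\iff H_{\lambda^+}\models\mathrm{AP}(k).$$
The same holds for $L_{\omega_1,\omega}$-classes with $\chi=\omega$ and $k=\{r\}$, where the real $r$ codes the sentence and the fragment.

(1) Let $(M_0,M_1,M_2)$ be a triple of size $\theta\ge\kappa$ with no amalgam, and let $\lambda>\theta$. Take the ultrapower of the triple by a nonprincipal κ-complete ultrafilter on κ. Repeat this λ times, taking direct limits at limit stages.

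The base has at least κ elements, so it grows properly at each step. We obtain a triple $(M'_0,M'_1,M'_2)$ extending the original one, with $|M'_0|\ge\lambda$.

Choose $N_0\le M'_0$ of size λ containing $M_0$. For $\ell=1,2$, choose $N_\ell\le M'_\ell$ of size λ containing $N_0\cup M_\ell$. By coherence, an amalgam of $(N_0,N_1,N_2)$ would amalgamate the original triple. So AP fails in λ.

For each class that fails AP in some cardinal $\ge\kappa$, let $\theta_K$ be the least such cardinal. There is only a set of codes, so let $g$ be the supremum of κ and all the $\theta_K$. A class with AP in $g$ has AP in every cardinal $\ge\kappa$. Hence $\mathfrak g(\chi)$ and $\mathfrak g$ exist and are at most $g$.

(2) By (1), $K$ has AP in κ. We adapt the argument of [BB]. Take a triple of size $\lambda\ge\kappa$. For each $s\in[M_1\cup M_2]^{<\kappa}$, choose a triple of models $M^s_\ell\le M_\ell$ of size κ with $s\cap M_\ell\subseteq M^s_\ell$, and choose an amalgam of it.

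Take ultraproducts by a fine κ-complete ultrafilter. The resulting triple has an amalgam. By fineness, the diagonal map sends $M_\ell$ into the ultraproduct of the $M^s_\ell$, and by coherence this map is strong. So the original triple has an amalgam.

(3) A strong cardinal κ is a limit of measurables and satisfies $V_\kappa\prec_{\Sigma_2}V$ [Ka, §26]. Choose a measurable $m$ with $\chi<m<\kappa$. The statement "$H_{\theta^+}\models\neg\mathrm{AP}(k)$ for some cardinal $\theta\ge m$" is $\Sigma_2$ in $k$ and $m$. So when the proof of (1) is run with $m$, every $\theta_K$ is below κ. There are fewer than κ codes, so $g<\kappa$. ∎

## 6. Proof of Theorem 4

Assume $V=L[U]$. Let $j_\alpha:V\to N_\alpha$ be the α-th iterated ultrapower by $U$, and put $\kappa_\alpha=j_\alpha(\kappa)$. We use the following facts from Kunen's theory [Ku; Ka, §§19–20].

* **(K1)** The $N_\alpha$ decrease, and $\kappa_\omega=\sup_n\kappa_n$.
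* **(K2)** Let $M$ be a transitive model of $\mathrm{ZFC}^-$ in which $W$ is a normal measure on $\kappa_M$. If $W$ is countably complete in $V$, then all iterates of $M$ are well-founded and have the same subsets of $\kappa_M$. For all large regular λ, the measure of the λ-th iterate is the restriction of the club filter $C_\lambda$. In particular, $N_\lambda=L[C_\lambda]$.
* **(K3)** Every inner model $L[W]$ in which $W$ is a normal measure equals some $N_\alpha$, with $W=j_\alpha(U)$.

The next lemma elaborates Kunen's theorem that $\mathfrak h>\kappa$ in $L[U]$.

**Lemma 9.** *Let $k\subseteq\mathcal P(\chi)$ code a class, where $\chi<\kappa$. Suppose θ is the least cardinal $\ge\kappa$ in which the class fails AP. Then $\theta<\mathfrak h$ if $k$ codes an $L_{\omega_1,\omega}$-class, and $\theta<\mathfrak h(\chi,\aleph_1)$ if $\chi=\chi^{\aleph_0}$.*

*Proof.* Let $\mathcal C$ be the class of structures isomorphic to some $(M,\in,W,c,\xi)_{\xi\le\chi}$ with the following properties.

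* $M$ is a transitive model of $\mathrm{ZFC}^-$ closed under ω-sequences.
* $c=k\cap M$.
* $M$ satisfies "$W$ is a normal measure on a cardinal $\kappa_M$, and $V=L[W]$".
* $M$ satisfies "$H_{\lambda^+}\models\mathrm{AP}(c)$ for every cardinal $\lambda\ge\kappa_M$ such that $\lambda^{++}$ exists".

When $\chi=\omega$ and $k=\{r\}$, one sentence of $L_{\omega_1,\omega_1}$ defines $\mathcal C$.

When $\chi=\chi^{\aleph_0}$, the class $\mathcal C$ is an $\aleph_1$-AEC under elementary substructure, with $\mathrm{LS}\le\chi$. Indeed, the conditions on $c$ and the named ordinals concern only the types of single elements. Well-foundedness and closure under ω-sequences pass to $\aleph_1$-directed unions. For the Löwenheim–Skolem axiom, close a set under Skolem functions and under forming ω-sequences.

The structure $H_{\theta^{++}}=L_{\theta^{++}}[U]$, with $W=U$ and $c=k$, belongs to $\mathcal C$. It therefore suffices to show that $\mathcal C$ does not have arbitrarily large members.

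*Step 1: every transitive $M\in\mathcal C$ has $\kappa_M<\kappa_\omega$.* Closure under ω-sequences makes $W$ countably complete. By (K2), for large regular λ the λ-th iterate of $M$ has the form $L_\gamma[C_\lambda]$. Hence
$$\mathcal P(\kappa_M)\cap M\subseteq N_\lambda\subseteq N_\omega .$$
The set $\{\kappa_n:n<\omega\}$ would belong to $M$ if $\kappa_M\ge\kappa_\omega$, and then it would belong to $N_\omega$. This is impossible, since $\kappa_\omega$ is regular in $N_\omega$.

*Step 2: the sizes are bounded.* By Step 1, only a set of measures $W$ occur. If $\mathcal C$ had arbitrarily large members, one $W$ would occur with $M=L_\gamma[W]$ for arbitrarily large γ. Then $W$ is a normal measure in $L[W]$, so $L[W]=N_\alpha$ for some α by (K3).

Put $\theta'=j_\alpha(\theta)\ge\kappa_\alpha$. Since $j_\alpha(k)=k$, the model $N_\alpha$ satisfies "$H_{\theta'^+}\models\neg\mathrm{AP}(k)$". For large γ, the model $M$ contains $k$ and $(H_{\theta'^{+++}})^{N_\alpha}$. Then $c=k$, and $M$ violates the last condition defining $\mathcal C$ at $\lambda=\theta'$. ∎

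The class in Corollary 2(2) for $\chi=\omega$ fails AP in κ. So Lemma 9 gives $\mathfrak h>\kappa$.

Now suppose an $L_{\omega_1,\omega}$-class has AP in $\mathfrak h$. If it failed AP in some cardinal $\ge\kappa$, Lemma 9 would give a failure in $[\kappa,\mathfrak h)$. By Theorem 3(1), it would then fail AP in $\mathfrak h$. Hence $\mathfrak g\le\mathfrak h$, and Corollary 2(1) gives equality. The proof that $\mathfrak g(\chi)=\mathfrak h(\chi,\aleph_1)$ is the same. ∎

## 7. Proof of Theorem 5

We use three published results.

* For uncountable $\delta\le\kappa$, the following are equivalent (Ketonen [Ke], Bagaria–Magidor [BM]):
  * κ is δ-strongly compact;
  * for every $\lambda\ge\kappa$, the set $[\lambda]^{<\kappa}$ carries a fine δ-complete ultrafilter;
  * every regular $\lambda\ge\kappa$ carries a uniform δ-complete ultrafilter.
* There is a proper class of almost strongly compact cardinals if and only if a δ-strongly compact cardinal exists for every uncountable δ [BR, Proposition 2.4].
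* Every accessible category is equivalent to the category of models and homomorphisms of a many-sorted theory in some $L_{\delta,\delta}$ [AR, Theorem 5.35].

The first lemma sharpens the theorem of Makkai and Paré.

**Lemma 10.** *Let δ be regular and uncountable. Let $T$ be an $L_{\delta,\delta}$-theory with fewer than δ sorts, symbols and sentences. If a δ-strongly compact cardinal κ exists, then the category of models of $T$ and homomorphisms is co-wellpowered.*

*Proof.* Fix $A$, and let $f:A\to B$ be an epimorphism with $|B|\ge\kappa$. For each $s\in[B]^{<\kappa}$, choose a substructure $B_s\models T$ of $B$ that contains $s$ and has size at most $2^\kappa$.

We claim that for every $b\in B$ there is $s\ni b$ with the following property: every homomorphism $B_s\to B$ that fixes $f[A]\cap B_s$ pointwise also fixes $b$.

Otherwise, choose a counterexample $g_s$ for each $s\ni b$. Let $U$ be a fine δ-complete ultrafilter on $[B]^{<\kappa}$, and let $C$ be the ultrapower of $B$ by $U$. By Łoś's theorem, $C\models T$. Each tuple from $B$ of length less than δ lies in almost all $s$. So $g(x)=[s\mapsto g_s(x)]_U$ defines a homomorphism $B\to C$. It agrees with the diagonal map on $f[A]$ but not at $b$. This contradicts the assumption that $f$ is an epimorphism.

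For each $b$ choose such an $s$. Record the isomorphism type of $B_s$ together with the element $b$ and the partial map $f\cap(A\times B_s)$ from $A$. The possible records form a set depending only on $A$, $T$ and κ.

If $b$ and $b'$ have the same record, there is an isomorphism $B_s\to B_{s'}$ that fixes $f[A]\cap B_s$ and sends $b$ to $b'$. By the choice of $s$, we get $b=b'$. So $|B|$ is bounded independently of $f$. ∎

For the converse, fix an infinite χ. Take the vocabulary with a binary relation $<$, a unary predicate $S$, a binary function $e$, unary functions $\ell_n,s_n$ and constants $c_n$ for $n<\omega$, and constants $d_i$ for $i<\chi$. Add Skolem functions and their universal axioms in the usual way, so that all embeddings between models are elementary.

Let $\mathcal U_\chi$ be the universal class defined by the Skolem axioms and the two sentences
$$\forall f,x\ \bigvee_{i<\chi}e(f,x)=d_i,\tag{a}$$
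$$\forall x,y\ \Big(S(x)\wedge y<x\to\bigvee_{m<\omega}y<\ell_m(x)\Big).\tag{b}$$

The proof below recovers an embedding from a stationary partition, an idea that goes back to Solovay. Compare the uniqueness theorems of Woodin and Goldberg in [Go].

**Lemma 11.** *If there is no $\chi^+$-strongly compact cardinal, then $\mathcal U_\chi$ is not co-wellpowered.*

*Proof.* There are arbitrarily large regular cardinals that carry no uniform $\chi^+$-complete ultrafilter. Choose such cardinals $\lambda_n>\chi$ with $\lambda_{n+1}\ge2^{\lambda_n}$, and put $\lambda=\sup_n\lambda_n$. Define $B\in\mathcal U_\chi$ on $(\lambda,<)$ as follows, with any choice of Skolem functions.

* Put $c_n=\lambda_n$ and $d_i=i$.
* Choose $e:\lambda^2\to\chi$ so that, for each $n$, every function $\lambda_n\to\chi$ equals $e(f,\cdot){\restriction}\lambda_n$ for some $f<\lambda$. Call $f$ a *code* for that function.
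* Let $S$ be the set of ordinals of cofinality ω. For $\alpha\in S$, let $(\ell_m(\alpha))_{m<\omega}$ be a cofinal sequence in α.
* By Solovay's splitting theorem, choose $s_n$ so that $\{\alpha\in S\cap\lambda_n:s_n(\alpha)=\xi\}$ is stationary in $\lambda_n$ for every $\xi<\lambda_n$.

*Step 1: if $g:B\to C$ is an embedding in $\mathcal U_\chi$ and $y<c_n^C$, then $y<g(\xi)$ for some $\xi<\lambda_n$.*

Suppose not. Put a set $X\subseteq\lambda_n$ in $\mathcal F$ if $e^C(g(f),y)=d_1^C$, where $f$ codes the characteristic function of $X$. Since $g$ is elementary, this does not depend on the code, and $\mathcal F$ is a filter containing no bounded set.

Given $F:\lambda_n\to\chi$ with code $f$, sentence (a) gives $i<\chi$ with $e^C(g(f),y)=d_i^C$. By elementarity, $F^{-1}\{i\}\in\mathcal F$. So $\mathcal F$ contains a piece of every partition of $\lambda_n$ into at most χ pieces. It is therefore a uniform $\chi^+$-complete ultrafilter, contrary to the choice of $\lambda_n$.

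*Step 2: any two embeddings $g,h:B\to C$ in $\mathcal U_\chi$ are equal.*

Fix $n$. By Step 1, for each $\xi<\lambda_n$ there is $\xi'<\lambda_n$ with $g(\xi)<h(\xi')$ and $h(\xi)<g(\xi')$. The ordinals closed under $\xi\mapsto\xi'$ form a club in $\lambda_n$. Let $\alpha\in S$ belong to this club. If $g(\alpha)<h(\alpha)$, then (b) gives $m$ such that
$$g(\alpha)<\ell_m(h(\alpha))=h(\ell_m(\alpha))<g(\ell_m(\alpha)')<g(\alpha),$$
which is absurd. By symmetry, $g(\alpha)=h(\alpha)$.

Every $\xi<\lambda_n$ equals $s_n(\alpha)$ for some such α. Hence $g(\xi)=s_n(g(\alpha))=s_n(h(\alpha))=h(\xi)$. As $n$ was arbitrary, $g=h$.

*Conclusion.* Let $A$ be the substructure of $B$ generated by the constants. By Step 2, the inclusion $A\to B$ is an epimorphism. The structures $A$ have size at most χ, so they fall into a set of isomorphism types. The size of $B$ can be arbitrarily large. Hence one $A$ has epimorphisms to arbitrarily large objects. ∎

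We can now prove Theorem 5. Universal classes are AECs, hence accessible [BGLRV, §4], so (1) implies (2). Lemma 11, applied for every χ, shows that (2) implies (3). Lemma 10 shows that (3) implies (1).

For the last assertion, add relation symbols for $\ne$, $\not<$ and $\neg S$, so that the homomorphisms between members of $\mathcal U_\chi$ are exactly the embeddings. Then apply Lemma 10 with $\delta=\chi^+$, together with Lemma 11. ∎
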